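\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\UU}{\mathfrak U}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\ci}{{\circ}}
\newcommand{\cx}{{\times}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{corob}{Corollary B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}

\title[Simple spherical representations]{Simple spherical representations of the classical Lie supergroups}
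\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan--Helgason theorem, symmetric superpair, spherical representation, weight diagram, translation functor}

\begin{document}

\begin{abstract}
The Cartan--Helgason theorem decides from the highest weight whether a simple representation has a vector fixed by a symmetric subgroup. Alldridge and Schmittner extended it to supergroups for weights that are high enough. We give a necessary and sufficient condition, valid for all highest weights, for the four families of symmetric superpairs of even type attached to the general linear and orthosymplectic supergroups. As applications, we prove a conjecture of Zhu and disprove one of Sherman.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(\g,\kk)$ be a reductive symmetric pair. A $\g$-module is called spherical if it has a non-zero $\kk$-invariant vector. By the Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{Hel}, a finite-dimensional simple module is spherical exactly when its highest weight is supported on a Cartan subspace and satisfies an evenness condition.

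For symmetric superpairs of even type, Alldridge and Schmittner \cite{AS} showed that these conditions remain necessary, and that they suffice if the weight is high enough. They do not suffice in general. In this paper, we determine all the exceptions for $\g=\gl(V)$ and $\g=\osp(V)$. Call a highest weight \emph{eligible} if it satisfies the classical conditions. We encode it by its weight diagram, a labelling of a coset of $\mathbb Z$ by the symbols $\up,\dn,\cx,\ci$. Our main result is the following (Theorem~\ref{thm:main}).

\begin{theoa}
A finite-dimensional simple representation of $\mathrm{GL}(V)$ or $\mathrm{SOSp}(V)$ is spherical if and only if its highest weight is eligible and its diagram contains none of the following.
\begin{enumerate}
\item For $(\gl(V),\osp(V))$: a segment $\up\ci^k\dn$ with $k$ odd.
\item For $(\osp(U\oplus U^*),\gl(U))$: a segment $\up\cx^k\dn$ at positive positions, with $k$ odd.
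\item For $(\gl(U\oplus U'),\gl(U)\times\gl(U'))$: a symbol $\dn$ at a position between $0$ and $w=\frac12|\sdim U'-\sdim U|$.
\item For $(\osp(U\oplus U'),\osp(U)\times\osp(U'))$: a segment $\up\ci^k\dn$ or $\dn\ci^k\dn$ whose length and position are as in Definition~\ref{dfn:obs}.
\end{enumerate}
\end{theoa}

In the third family, nothing is excluded when $w=0$. This settles a conjecture of Zhu \cite{Zhu}, who proved the case $q=s=1$. It arose in the study of Shimura operators and was circumvented in \cite{SZ}.

\begin{corob}
For $(\gl(2q|2s),\gl(q|s)\times\gl(q|s))$, the simple module attached to any $(q,s)$-hook partition is spherical.
\end{corob}

The method of \cite{AS} is to integrate a highest weight vector over $K/M$, and it gives no information at the zeros of the $c$-function. We use translation functors instead. For necessity, we show that two different translates of a module have the same $\kk$-coinvariants, and we prove a uniqueness statement for spherical functions of small degree. For sufficiency, we locate a singular vector in any reducible highest weight module, and we constrain its weight by means of the Duflo--Serganova functor.

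\bigskip\noindent
The closest earlier work is that of Sherman \cite{She}. For every pair, and suitable positive systems, he found the weights for which \emph{some} finite-dimensional highest weight module has a $\kk$-invariant linear form. The same problem for \emph{simple} modules is his Question~C, for which he conjectured an answer. Theorem~A answers this question for the classical pairs, and the conjectured answer turns out to be incorrect (Proposition~\ref{pro:counter}). Partial results on simple modules were known for superspheres \cite{Cou}, for generic weights (see the introduction of \cite{She}), and for $(\gl(V),\osp(V))$ under a typicality assumption \cite{SV17}. We do not treat the exceptional Lie superalgebras or non-integral weights.

Several tools are borrowed. The modules $V(\lambda)$ below are Sherman's. The diagrams are those of Brundan--Stroppel \cite{BS} and, for partitions, of Cox--De~Visscher \cite{CD}. Proposition~\ref{pro:sing} is a variant of known results on primitive vectors in Kac modules \cite{SHK} and on cell modules of Brauer algebras \cite{CD}. The type $B$ Hecke relation in Lemma~\ref{lmm:exchange} is of the kind used in \cite{EFM}. The idea that the Duflo--Serganova functor becomes exact in large rank comes from \cite{EHS}.

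\bigskip\noindent
Section~\ref{sec:pre} introduces the pairs, the diagrams and the translation functors. The main theorem is stated in Section~\ref{sec:main}. We prove necessity in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suf}. Section~\ref{sec:app} deals with the two conjectures. The Appendix records the classical formulae that we use.

\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric superpairs}

Let $V$ be a complex super-vector space and $t=\sdim V$. Let $G$ be $\mathrm{GL}(V)$ or the identity component $\mathrm{SOSp}(V)$ of $\mathrm{OSp}(V)$, with Lie superalgebra $\g$. A \emph{module} is a finite-dimensional rational $G$-module, taken up to parity. There are four families of symmetric superpairs of even type \cite{SV17,She}:
\[
\begin{array}{llll}
\text{AI}:&\g=\gl(V),&\kk=\osp(V),&\dim V=m|2n;\\
\text{AIII}:&\g=\gl(U\oplus U'),&\kk=\gl(U)\times\gl(U'),&\dim U=q|s,\ \dim U'=p|r;\\
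\text{BDI}:&\g=\osp(U\oplus U'),&\kk=\osp(U)\times\osp(U'),&\dim U=q|2s,\ \dim U'=p|2r;\\
\text{DIII}:&\g=\osp(U\oplus U^*),&\kk=\gl(U),&\dim U=m|n.
\end{array}
\]
Here $p\ge q$ and $r\ge s$. Let $\theta$ be the involution and $\g=\kk\oplus\pp$. In the last three types, $\theta$ is conjugation by the map $\sigma$ which is $-1$ on $U$ and $+1$ on the other summand. In types AIII and BDI we put $\alpha=1$ and $\alpha=2$, respectively, and
\[
\omega=\tfrac12(\sdim U'-\sdim U)=\tfrac t2-q+\alpha s,\qquad w=|\omega|.
\]

Let $\ma\subseteq\pp_{\bar0}$ be a Cartan subspace and $\mm$ its centraliser in $\kk$. Choose a generic $h\in\ma$ with real eigenvalues, and list its eigenspaces in $V$ in decreasing order. A Borel subalgebra $\mathfrak b$ whose flag refines this list is called an \emph{Iwasawa Borel subalgebra}. It satisfies $\g=\kk+\mathfrak b$. Let $V^+\subseteq V$ and $V^{*+}\subseteq V^*$ be the sums of the positive eigenspaces. In types AIII and BDI, the projections $V^+\to U$ and $V^{*+}\to U^*$ are bijective. Unless stated otherwise, we use such a $\mathfrak b$, with the even vectors first in type AI and the odd vectors of $V^+$ first in the other types.

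By a \emph{covector} we mean a $\kk$-invariant linear form. A \emph{singular vector} is a non-zero $\mathfrak b$-eigenvector.

\begin{lem}[cf.\ \cite{AS,She}]\label{lmm:basic}
Let $\varphi$ be a covector and $v$ a singular vector of a module.
\begin{enumerate}
\item If $\varphi(v)=0$, then $\varphi$ vanishes on $\UU(\g)v$. Hence a highest weight module has at most one covector up to scalars.
\item If $\varphi(v)\ne0$, then the weight of $v$ satisfies the Cartan--Helgason conditions for $(\g_{\bar0},\kk_{\bar0})$.
\item A simple module is spherical if and only if it has a non-zero covector.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\UU(\g)v=\UU(\kk)v$. For (2), restrict $\varphi$ to $\UU(\g_{\bar0})v$. If a simple module $L$ has a non-zero covector, then its top $\ma$-weight space is the trivial $\mm$-module, by (2). So $L^*$ and the twist $L^\theta$ have the same bottom $\ma$-weight space, and $L^*\cong L^\theta$. Applying this to $L$ and to $L^*$ gives (3).
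\end{proof}

We call $(M,\varphi)$ \emph{reduced} if $\ker\varphi$ contains no non-zero submodule. In that case $\varphi$ is non-zero on every singular vector.

\subsection{Tensor modules and diagrams}

Write $\Sch_\lambda$ for the Schur functor and $\lambda'$ for the transpose of a partition $\lambda$. Recall that $\Sch_\lambda\C^{a|b}\neq0$ if and only if $\lambda_{a+1}\le b$. Its highest weight for a given flag is found by successively removing the first row or the first column of $\lambda$, according as the next vector is even or odd \cite[\S2.4]{CW}.

For $\g=\osp(V)$, let $W\supseteq V^+$ be a maximal isotropic subspace. If $\Sch_\lambda W\ne0$, it generates a highest weight submodule $H(\lambda)\subseteq\Sch_\lambda V$, with simple quotient $L(\lambda)$. Every simple module is some $L(\lambda)$ or its twist $L(\lambda)^\gamma$ by a reflection $\gamma\in\mathrm O(V_{\bar0})$. The two differ only if $\dim V=2m|2n$ and $\lambda_m>n$ \cite[\S2.1]{CW}.

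In type AIII we define $H(\lambda,\tilde\lambda)$ and $L(\lambda,\tilde\lambda)$ in the same way from $\Sch_\lambda W\otimes\Sch_{\tilde\lambda}\tilde W$, where $W\supseteq V^+$ and $\tilde W\supseteq V^{*+}$ annihilate each other. We abbreviate $(\lambda,\lambda)$ to $\lambda$. Outside the stable range defined next, we only use $W=V^+$ and $\tilde W=V^{*+}$.

We speak of the \emph{stable range} if all modules considered are subquotients of mixed tensor powers of degree at most $k$, and $\dim V_{\bar0}$ is large compared with $k$. We then take $W$ and $\tilde W$ with large even parts. In this range, the simple modules are the $L(\lambda)$, or the $L(\lambda,\tilde\lambda)$, of size at most $k$.

For $\osp$ this follows from the classification. For $\gl$, place all odd vectors in the middle of the flag. The highest weight has at most $k$ non-zero coordinates, so by dominance the two even coordinates next to the odd block vanish. The lowest root vector of the middle $\mathfrak{sl}(2|\dim V_{\bar1})$ therefore kills the highest weight vector. As the annihilator is stable under $\operatorname{ad}\mathfrak b$, it contains this whole subalgebra, and the odd coordinates vanish.

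To each label we attach two sets $S,S'$ of positions:
\[
\begin{array}{lll}
\osp:&S=\{\lambda_i-i+\frac t2\}_{i\ge1},&S'=-S;\\[2pt]
\text{AIII}:&S=\{\lambda_i-i+\frac{t+1}2\}_{i\ge1},&S'=-\{\tilde\lambda_i-i+\frac{t+1}2\}_{i\ge1};\\[2pt]
\text{AI}:&S=\{a_i-i+\frac{t+1}2\}_{i\le m},&S'=(\mathbb Z+\frac{t+1}2)\setminus\{j-m-b_j+\frac{t-1}2\}_{j\le2n}.
\end{array}
\]
In type AI, the label is the highest weight $\lambda=(a_1,\dots,a_m|b_1,\dots,b_{2n})$ itself. The elements $x_1(\lambda)>x_2(\lambda)>\cdots$ of $S$ are called \emph{particles}, and the other positions \emph{holes}. For a partition, $\lambda_i$ is the number of holes below $x_i$, and the number of particles above a hole is the length of a column.

The \emph{diagram} has at $x$ the symbol $\dn$, $\up$, $\cx$ or $\ci$, according as $x$ lies in $S$ only, in $S'$ only, in both, or in neither. Far to the right, all symbols are $\up$. The symbols $\cx$ and $\ci$ form the \emph{core}. Let $\mathcal Z\subseteq\UU(\g)$ be the algebra of invariants of $\mathrm{GL}(V)$ or $\mathrm{OSp}(V)$. By the Harish-Chandra isomorphism \cite[\S2.2]{CW}, two labels give the same character of $\mathcal Z$ if and only if their cores agree.

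Let $a$ carry a $\dn$, and let $\eta(x)$ be the number of $\dn$ minus the number of $\up$ in $[a,x]$. If $b>a$ is the first zero of $\eta$, then $[a,b]$ is called a \emph{cup}. Its \emph{area} is $\sum_{a\le x<b}\eta(x)$.

\subsection{Eligible weights}

\begin{defin}
The following labels are called \emph{eligible}.
\begin{itemize}
\item[AI:] those with all $a_i$ of the same parity and $b_{2j-1}=b_{2j}$ for all $j$.
\item[AIII:] the pairs $(\lambda,\lambda)$ with $\lambda_{q+1}\le s$.
\item[DIII:] the partitions with even columns and $\lambda_{m+1}\le n$.
\item[BDI:] the partitions with $\lambda_{q+1}\le2s$ in one of two families. In the \emph{even family}, all rows are even. In the \emph{odd family}, $q\ge1$, the first $q$ rows are odd and longer than $2s$, and the others are even.
\end{itemize}
\end{defin}

In the odd family, $x_q>\omega>x_{q+1}$, the difference $x_q-\omega$ is odd, and there are $2s$ holes below $\omega$.

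\begin{lem}\label{lmm:elig}
\leavevmode
\begin{enumerate}
\item If $v$ is singular and $\varphi(v)\neq0$, then $v$ has the highest weight of an eligible label. The only exception is in type BDI with $p=q$, where the last even coordinate may be negative.
\item For each eligible $\lambda$ there is a unique reduced highest weight module $(V(\lambda),\varphi_\lambda)$ with label $\lambda$. Outside type AI it is a quotient of $H(\lambda)$.
\item In type BDI, $\varphi_\lambda$ vanishes on a weight vector unless its first $q$ even coordinates are congruent to $\lambda_1$ modulo $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In type AI this is Lemma~\ref{lmm:basic}(2). In the other types, that lemma shows that the weight is given by its odd coordinates $b_j$ and even coordinates $a_i$ on $V^+$. They satisfy the parity and pairing conditions corresponding to the definition. Apart from the stated exception, $a$ and $b$ are partitions. It remains to see that the last $b_j$ is at least the number of non-zero $a_i$. If not, move the last odd vector of $V^+$ past the even ones by odd reflections, and in type AIII do the same in $V^{*+}$. This makes $b_j$ negative, contradicting $\g_{\bar0}$-dominance.

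(2) The module must be the quotient of the Verma module by the largest submodule in the kernel of its covector. So it suffices to find one highest weight module with a non-zero covector.

In type AI take the Kac module. As a $\kk$-module, it is induced from the simple $\g_{\bar0}$-module of highest weight $\lambda$, restricted to $\kk_{\bar0}$. So it has a non-zero covector \cite{SV17}.

In type AIII take $H(\lambda)\to\Sch_\lambda U\otimes\Sch_\lambda U^*\to\C$, the projection followed by the pairing.

In type BDI compose $H(\lambda)\to\Sch_\lambda U$ with an $\osp(U)$-invariant linear form. For the even family, $\Sch_\lambda U$ is a summand of $S(S^2U)$, and we evaluate at the bilinear form of $U$. This is non-zero on every summand, since the $\mathrm{GL}(U)$-orbit of the form is open. For the odd family, $\Sch_\lambda U$ is a typical Kac module, and we use type AI.

In type DIII, $\Sch_\lambda V$ is a summand of $S(\Lambda^2V)$. We evaluate at the form $(\sigma\cdot,\cdot)$, which is non-degenerate on $V^+$.

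(3) Consider the element of $G$ which is $-1$ on the plane of weights $\pm\varepsilon_i$ and $1$ on its orthogonal complement. It commutes with $\sigma$, so it maps $\varphi_\lambda$ to a multiple of itself.
\end{proof}

\subsection{Translation functors}

Normalise the Casimir element $C$ to act on $V$ by $t$ for $\gl$, and by $t-1$ for $\osp$. On $V\otimes M$ and $V^*\otimes M$, put $X=\frac12(C-1\otimes C)$. Let $F_xM\subseteq V\otimes M$ and $E_xM\subseteq V^*\otimes M$ be the generalised eigenspaces of $X$ for the eigenvalues $x+\frac12$ and $-x-\frac12$, respectively. These functors are exact and biadjoint. They commute with contravariant duality, which fixes simple modules.

We use them in three settings: in type AI; for $\osp(V)$ of any rank, with the flag in which all odd vectors of $W$ come first; and in the stable range, with any flag. In the last two settings, we assume $x>0$.

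A \emph{move} for $F_x$ takes an element of $S$ or $S'$ from $x$ to $x+1$, provided that $x+1$ is not in that set. A move for $E_x$ is the reverse. For $\osp$, the relation $S'=-S$ is maintained.

\begin{lem}\label{lmm:trans}
Let $T$ be $F_x$ or $E_x$, and let $M$ be a highest weight module with label $\lambda$.
\begin{enumerate}
\item $TM$ has a filtration with one factor for each move. This factor is zero or a highest weight module with the resulting label. If there are two moves, they produce $\up\dn$ and $\dn\up$ at $x,x+1$, and the first belongs to the submodule.
\item If $\lambda$ has exactly one core symbol at $x,x+1$, or has $\dn\up$ there, then there is a unique move $\lambda\mapsto T\lambda$, and $TL(\lambda)=L(T\lambda)$.
\item If $\lambda$ has $\up\dn$ at $x,x+1$, then $TL(\lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Filter $V$ or $V^*$ by weights, starting from the highest. This filters the tensor product by highest weight modules, and a factor vanishes unless its weight is the highest weight of a finite-dimensional module. For partitions, a non-zero weight of $V$ must therefore add or remove a box. Adding a box of content $c$ raises $C$ by $2c+t$ for $\gl$ and by $2c+t-1$ for $\osp$, which gives the stated eigenvalues. The computation in type AI is the same. The zero weight of $V$ contributes only to $X=0$, and a twisted module only to $X=\frac12$.

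For (2) and (3) in type AI, see \cite[Lemma~2.4]{BS}. We treat the other settings. Let $T^*$ be the adjoint of $T$.

(2) The module $TL(\lambda)$ is zero or a self-dual highest weight module, hence zero or simple. If the move adds a box, then it is non-zero, by Pieri's rule applied to $W\otimes\Sch_\lambda W$ (or to $\tilde W$). Here we use that for $\osp$, the one box whose addition kills $\Sch_\lambda W$ has $X\in\{0,-\frac12\}$. Both moves from $\dn\up$ add a box. If a move past a core symbol removes a box, then its inverse adds one, and we conclude by adjunction.

(3) Let $\kappa=T\lambda$ and suppose that $TL(\lambda)=L(\kappa)$. Then $L(\lambda)$ is a submodule and a quotient of $T^*L(\kappa)$, where it has multiplicity one. So it is a direct summand, and by (1), $X$ acts on $T^*L(\kappa)$ by a scalar $y\ne0$.

By (2) and adjunction, the simple module with $\dn\up$ at $x,x+1$ occurs in $T^*L(\kappa)$. Thus $T^*T^*L(\kappa)\neq0$. Let $X_1$ and $X_2$ be the inner and outer copies of $X$ on the double tensor product, and choose $v\ne0$ with $X_1v=X_2v=yv$. We have $X_2=PX_1P+P-Q$, where $P$ is the flip, $Q=0$ for $\gl$, and $Q$ is contraction followed by insertion for $\osp$. The operator $X_1+X_2$ commutes with $Q$ and vanishes on its image, so $Qv=0$. It follows that $(X_1-y)Pv=-v$. Hence $X$ has a Jordan block on $T^*L(\kappa)$, a contradiction.
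\end{proof}

In the stable range, the list of factors in (1) is valid for every non-zero eigenvalue of $X$, with the same proof.

\begin{coro}\label{crl:ss}
If $t$ is even and large compared with $k$, then mixed tensor powers of degree at most $k$ are semisimple.
\end{coro}

\begin{proof}
Additions and removals of boxes now give different eigenvalues. So each generalised eigenspace of $X$ on $V\otimes L$ or $V^*\otimes L$, for $L$ simple, is a self-dual highest weight module.
\end{proof}

\subsection{Change of rank}

\begin{lem}\label{lmm:levi}
In type AIII or BDI, let $\lambda$ be eligible and $L(\lambda)$ spherical. If $q\ge1$, then deleting the first row of $\lambda$ gives a spherical simple module for the pair with $p,q$ lowered by one. If $s\ge1$, the same holds on deleting the first $\alpha$ columns and lowering $r,s$ by one.
\end{lem}

\begin{proof}
Choose $h$ so that its top eigenspace is even, respectively odd. Let $h_1\in\ma$ be $1$ on this eigenspace and $0$ on the other positive eigenspaces. The top $h_1$-eigenspace of $L(\lambda)$ is the simple module in question. The covector is non-zero on it by Lemma~\ref{lmm:basic}.
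\end{proof}

These operations preserve $\omega$. The first removes the largest particle, and the second fills the lowest $\alpha$ holes.

To \emph{enlarge} a pair, we add $\C^{\alpha N|\alpha N}$ to $U'$ in types AIII and BDI, and $\C^{N|N}$ to $U$ in type DIII. This preserves $t$, $\omega$ and diagrams, and eligible labels remain eligible.

\begin{lem}\label{lmm:ds}
Let $\lambda$ be eligible. If $L(\lambda)$ is spherical for an enlarged pair, then it is spherical for the original pair.
\end{lem}

\begin{proof}
Choose an odd element $e$ of the enlarged $\kk$ with $e^2=0$, which is zero on the original space and exact on the added one. The Duflo--Serganova functor $M\mapsto\ker e/\operatorname{im}e$ takes simple modules of the enlarged $\g$ to semisimple modules of the original one \cite{HW,GH}, \cite[\S12]{GHSS}.

Take an Iwasawa flag beginning with the original $V^+$. The highest weight vector $v$ then comes from tensors in the original space, so $ev=0$. The covector descends to $\ker e/\operatorname{im}e$ and is non-zero on the class of $v$. This class generates a semisimple highest weight module with label $\lambda$, which must be $L(\lambda)$.
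\end{proof}

\section{Statement of the main theorem}\label{sec:main}

\begin{defin}\label{dfn:obs}
An \emph{obstruction} of an eligible label is an interval $[a,b]$ on which its diagram reads as follows.
\begin{itemize}
\item[AI:] $\up\ci^k\dn$, with $k$ odd.
\item[DIII:] $\up\cx^k\dn$, with $k$ odd and $a>0$.
\item[AIII:] $\dn$, with $0<a=b<w$.
\item[BDI:] one of
\begin{itemize}
\item[(i)] $\up\ci^k\dn$, with $k$ odd, $b>0$ and $w\notin\{a+1,a+3,\dots,b-1\}$;
\item[(ii)] $\dn\ci^k\dn$, with $k\ge0$ even, $0<a<w$, $w\notin\{a+2,a+4,\dots,b-1\}$, and an even number of holes in the open interval $(-a,a)$.
\end{itemize}
\end{itemize}
\end{defin}

In (i), the symmetry of the diagram forces $a>0$ or $a=-b$.

\begin{theo}\label{thm:main}
The simple spherical modules are the $L(\lambda)$ with $\lambda$ eligible and without obstruction, together with their twists $L(\lambda)^\gamma$ in type BDI with $p=q$.
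\end{theo}

The two implications are Propositions~\ref{pro:nec} and~\ref{pro:suf}. The twists need no separate treatment. Indeed, we may take $\gamma\in\mathrm O(U_{\bar0})$ to change the sign of the last even coordinate on $\ma$, and then $\gamma$ preserves $\kk$. If this coordinate is negative in the highest weight of $L$, then the top eigenvalue of $h$ is larger on $L^\gamma$ than on $L$. So it cannot be negative for both, and Lemma~\ref{lmm:elig}(1) applies to one of them.

\begin{coro}
Outside type AI, the sphericity of $L(\lambda)$ for eligible $\lambda$ depends only on $\lambda$ and on the superdimensions of $U$ and $V$.
\end{coro}

\begin{exa}
For the supersphere, of type BDI with $\dim U=1|0$, the eligible partitions are the rows $(k)$. There is an obstruction exactly when $t$ is even and $2-\frac t2\le k\le2-t$. This is the range in which the spherical harmonics of degree $k$ are known to be reducible and indecomposable \cite{Cou}.
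\end{exa}

\section{Spherical representations have no obstructions}\label{sec:nec}

\begin{prop}\label{pro:nec}
If $\lambda$ is eligible and $L(\lambda)$ is spherical, then $\lambda$ has no obstruction.
\end{prop}

The proof uses Lemma~\ref{lmm:exchange} and Proposition~\ref{pro:box}, which are established in the two subsections that follow it.

\begin{proof}
In type AIII, apply Proposition~\ref{pro:box} with $D=\{b\}$.

In type AI, let $z$ be any position. In type BDI, let $z>1$ and $z\neq w$. Suppose that $\lambda$ has $\ci\dn$ at $z,z+1$, and let $N$ be the simple module with $\dn\ci$ there instead. Then $F_zN=L(\lambda)$, so $E_{z-1}N$ has a non-zero covector by Lemma~\ref{lmm:exchange}. Lemma~\ref{lmm:trans} now gives two conclusions about the positions $z-1,z,z+1$:
\begin{itemize}
\item $\lambda$ does not read $\up\ci\dn$ there;
\item if $\lambda$ reads $\ci\ci\dn$ there, then replacing this by $\dn\ci\ci$ preserves sphericity.
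\end{itemize}
In type DIII the same holds for $z>1$, with $\cx$ in place of $\ci$ and with $E$ and $F$ exchanged. We shorten an obstruction by the second conclusion until the first applies. This excludes all obstructions in types AI and DIII, and those of kind (i) with $a>0$ in type BDI.

In the remaining cases, shortening leads to a spherical, hence eligible, label $\lambda$ with one of the following obstructions:
\begin{itemize}
\item kind (i) with $a=-b$, $b\in\{1,2\}$ and $w\ne b-1$; put $D=\{b\}$;
\item kind (ii) with $b=a+1\le w$; put $D=\{a,b\}$.
\end{itemize}
Thus $b\le w$, unless $w=0$ and $b=2$. Let $\lambda^-$ be obtained by moving each particle $d\in D$ to $-d$. We check that it is eligible and in the family of $\lambda$.

If $b\le w$, then all particles in $[-b,b]$ belong to rows of one parity, because in the odd family they lie on one side of $\omega$. The move changes the number of holes below each of them by an even number. In the odd family, it takes no particle across $\omega$, nor onto $\omega$, by parity. If $w=0$ and $b=2$, then $\lambda$ is in the even family, since otherwise $x_q-\omega=2$. The move then shortens one row by $4$.

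So Proposition~\ref{pro:box} applies and gives a contradiction.
\end{proof}

\subsection{Coinvariants of translates}

Write $N_\kk=N/\kk N$ for the space dual to the covectors of $N$.

\begin{lem}\label{lmm:exchange}
For any module $N$, we have $(F_zN)_\kk\cong(E_{z-1}N)_\kk$ in type AI, and also in type BDI if $z\ne\pm w$. In type DIII, we have $(E_zN)_\kk\cong(F_{z-1}N)_\kk$.
\end{lem}

\begin{proof}
Write $X=\Omega_\kk+\Omega_\pp+\frac12C|_V$, where $\Omega_\kk+\Omega_\pp$ is the split Casimir. On $(V\otimes N)_\kk$, the operator $\Omega_\kk$ acts as $-C_\kk\otimes1$, where $C_\kk$ is the Casimir of $\kk$ for the restricted form.

In type AI, $C_\kk=\frac12(t-1)$ on $V$. The $\kk$-isomorphism $V\cong V^*$ reverses the sign of the action of $\pp$. So the two operators $X$ add up to $1$ on the coinvariants, which is the claim.

In the other two types, conjugation by $\sigma\otimes1$ reverses the sign of $\Omega_\pp$. Hence $X+\sigma X\sigma=t-1-2C_\kk$ on the coinvariants. In type DIII, $C_\kk=t/2$, so $\sigma$ exchanges the eigenvalues $y$ and $-1-y$.

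In type BDI, $C_\kk$ is $\sdim U-1$ on $U$ and $\sdim U'-1$ on $U'$. For $Y=X-\frac12$, we obtain $\sigma Y+Y\sigma=-2\omega$. Therefore $\tau=\sigma Y+\omega$ satisfies $\tau Y=-Y\tau$ and $\tau^2=\omega^2-Y^2$. If $z\neq\pm w$, it identifies the generalised eigenspaces of $Y$ for $z$ and $-z$.
\end{proof}

\subsection{Spherical functions of small degree}

\begin{prop}\label{pro:box}
In type AIII or BDI, let $\lambda$ be eligible. Let $D\neq\varnothing$ be a set of positive positions carrying $\dn$, and $b=\max D$. Suppose that moving each particle $d\in D$ to $-d$ gives an eligible partition $\lambda^-$, in the same family in type BDI. Suppose also that either $b\le w$, or we are in the even family with $w=0$, $b=2$ and $\ci\ci$ at $0,1$. Then $L(\lambda)$ is not spherical.
\end{prop}

\begin{proof}
Assume that $L=L(\lambda)$ is spherical.

\emph{Step 1: reduction.} Apply Lemma~\ref{lmm:levi} as long as $q\ge1$ and there is a particle above $b$, or $s\ge1$ and there is a hole below $-b$. In type BDI, the two lowest holes of $\lambda^-$ are adjacent, so both lie below $-b$ if one does. The hypotheses are therefore preserved. In the end, $q=0$ or $x_1=b$; and $s=0$ or the lowest hole is $-b$. If $\lambda$ is still in the odd family, then $s=0$, since otherwise $-b<\omega<b$.

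Let $R$ be the following rectangle. It has $\lfloor\lambda_1/\alpha\rfloor$ columns if $q\ge1$, and $s$ columns otherwise. It has $\lambda'_1$ rows if $s\ge1$, and $q$ rows otherwise. We claim that
\begin{equation}\label{eq:rect}
z(i,j):=\alpha(j-1)-(i-1)+\tfrac t2\neq\pm w\qquad\text{for all }(i,j)\in R.
\end{equation}
The maximum of $z$ on $R$ is less than $b$ if $q\ge1$, and is $\omega-\alpha$ if $q=0$. The minimum is greater than $-b$ if $s\ge1$, and is $\omega+1$ if $s=0$. This proves \eqref{eq:rect} when $b\le w$.

In the other case we have $q,s\ge1$, because $q=0$ forces all particles to lie below $\omega$, and $s=0$ allows no hole below $\omega$. Then $\lambda=(4)$ and $t=-2$, so $z=\pm1$ on $R$.

\emph{Step 2: a basis.} Let $h_1,\dots,h_q$ and $h_{q+1},\dots,h_{q+s}$ be the eigenvalues of $\ma$ on the even and odd parts of $V^+$, and let $A=\exp\ma$. Let $\mathcal I$ be the space of $\kk$-biinvariant regular superfunctions on $G$. In type BDI, we require in addition that the restriction to $A$ be even in each of $h_1,\dots,h_q$, with exponents in these variables congruent to $\lambda_1$ modulo $2$.

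Let $\pi$ be the projection onto $U$, and $y(g)=\pi g(1-\pi)g^{-1}\pi$. On $A$, its eigenvalues on $U$ are $-\sinh^2h_i$. Put $\Delta(g)=\det(\pi g|_U)$ in the odd family, and $\Delta=1$ otherwise. With the zonal polynomials $Z_\kappa$ of the Appendix, the functions
\[
f_\kappa=\Delta\cdot Z_\kappa(y),\qquad\kappa_{q+1}\le s,
\]
lie in $\mathcal I$. By \ref{app:zonal}(a), their top exponents with respect to $h$ are the highest weights of the eligible labels in the family of $\lambda$, each occurring once.

Let $0\ne f\in\mathcal I$. Under right translation, $f$ generates a module which is reduced with respect to evaluation at $1$. Let $f_0$ be the $\ma$-weight component of $f$ on which $h$ is largest. It is $\mm$-invariant. For a positive restricted root vector $e$, the equation $(e+\theta e)f=0$ gives $ef_0=0$. So $f_0$ is singular and $f_0(1)\ne0$. Its weight is thus the top exponent of $f|_A$. By Lemma~\ref{lmm:elig}(1) and the definition of $\mathcal I$, it is eligible and in the family of $\lambda$. Subtracting a multiple of some $f_\kappa$ and repeating, we see that the $f_\kappa$ form a basis of $\mathcal I$.

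\emph{Step 3: two eigenfunctions.} Let $L'$ be a simple submodule of $V(\lambda^-)$. It is spherical, since $V(\lambda^-)$ is reduced. The cores of $\lambda$ and $\lambda^-$ agree, so $\mathcal Z$ acts on $L$ and $L'$ by the same character.

In type AIII, let $f_L$ be the matrix coefficient of an invariant vector and a covector of $L$. In type BDI, pass to a simple $\mathrm{OSp}(V)$-module containing $L$; as a $G$-module it is $L$ or $L\oplus L^\gamma$. Like every simple $\mathrm{OSp}(V)$-module, it is self-dual \cite{ES}. Put $f_L(g)=\langle v,gv\rangle$, where $v\neq0$ is $\kk$-invariant and is an eigenvector of $\mathrm O(U_{\bar0})$. Then $f_L$ is non-zero and invariant under conjugation by $\mathrm O(U_{\bar0})$. Define $f_{L'}$ likewise.

Both functions lie in $\mathcal I$, by Lemma~\ref{lmm:elig}(3). They are linearly independent, since $|\lambda^-|<|\lambda|$ prevents the highest weight of $L$ from occurring in the module generated by $f_{L'}$.

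The exponents of both functions are weights of the tensor spaces containing $H(\lambda)$ and $H(\lambda^-)$, and $\lambda^-\subseteq\lambda$. So they are at most $2\lambda_1/\alpha$ in each of $h_1,\dots,h_q$, and at most $2\lambda'_1$ in the other variables. Compare leading monomials for a lexicographic order starting with $h_1$, and for one starting with $h_{q+1}$. By \ref{app:zonal}(a), both functions lie in the span of the $f_\kappa$ with $\kappa\subseteq R$.

\emph{Step 4: uniqueness.} Some non-zero combination $f=\sum_{\kappa\subseteq R}c_\kappa f_\kappa$ of $f_L$ and $f_{L'}$ vanishes at $1$. As $f$ is an eigenfunction of $\mathcal Z$, we have $(\zeta f)(1)=0$ for all $\zeta\in\mathcal Z$.

Choose $\nu$ of minimal size $d$ with $c_\nu\ne0$. The lowest Taylor term of $f(\exp Y)$ is $\pm\sum_{|\kappa|=d}c_\kappa Z_\kappa(Y_\pp^2|_U)$, where $Y_\pp$ is the component of $Y$ in $\pp$. The polynomial $Z_\nu(Y^2|_U)$ on $\pp$ extends to an invariant polynomial on $\g$, because $\str(Y^{2k}|_U)=\frac12\str Y^{2k}$ on $\pp$. Let $\zeta\in\mathcal Z$ be the symmetrisation of this extension. By \ref{app:zonal}(b), $(\zeta f)(1)$ is a non-zero multiple of
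\[
c_\nu\prod_{(i,j)\in\nu}\bigl(z(i,j)^2-w^2\bigr).
\]
This is non-zero by \eqref{eq:rect}, a contradiction.
\end{proof}

\section{Representations without obstructions are spherical}\label{sec:suf}

\begin{prop}\label{pro:suf}
If $\lambda$ is eligible and has no obstruction, then $L(\lambda)$ is spherical.
\end{prop}

The proof rests on Propositions~\ref{pro:sing}, \ref{pro:wall} and~\ref{pro:origin} below.

\begin{proof}
Outside type AI, Lemma~\ref{lmm:ds} allows us to enlarge the pair and work in the stable range. This is legitimate because the labels occurring in $V(\lambda)$ lie in a finite set independent of the enlargement. Hence the number of translation functors applied below is bounded in terms of $\lambda$ and $t$.

We show that $V(\lambda)$ is simple. If not, it has a singular vector with label $\mu\ne\lambda$. By Lemma~\ref{lmm:elig}, the label of every singular vector is eligible, and in type BDI it is in the family of $\lambda$. Note that two partitions $\kappa,\nu$ of the same family satisfy
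\begin{equation}\label{eq:nopass}
x_i(\kappa)\ne x_{i+1}(\nu)\qquad\text{for all }i.
\end{equation}
Indeed, equality means $\nu_{i+1}=\kappa_i+1$. By parity, this could only happen in the odd family with $i=q$, where however $\kappa_q>2s\ge\nu_{q+1}$.

\emph{Step 1: $\lambda$ and $\mu$ agree on every cup of $\mu$}, where outside type AI only cups at positive positions are considered. Otherwise, Proposition~\ref{pro:sing} gives a singular vector whose label $\lambda^\flat$ has a cup $[a,b]$, and from which $\lambda$ arises by exchanging the two ends of this cup. We examine each type.

In type AIII, only positive positions are altered. So $\lambda^\flat$ does not satisfy $S'=-S$ and is not eligible.

In type AI, eligibility implies that each element of $S'$ has an even number of non-elements below it. As an element of $S'$ moves from $a$ to $b$, there is none in between, and $b-a$ is even. A cup contains equally many $\up$ and $\dn$, so its interior consists of symbols $\ci$. Thus $[a,b]$ is an obstruction.

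In type DIII, particles move from $b$ to $a$ and from $-a$ to $-b$. The number of particles above each hole is even, both before and after. So neither particle passes a hole, and $b-a$ is even. Again $[a,b]$ is an obstruction.

In type BDI, neither particle passes another particle, by \eqref{eq:nopass}, and $b-a$ is even. Proposition~\ref{pro:wall} gives $w\notin\{a+1,a+3,\dots,b-1\}$. This is an obstruction of kind (i).

\emph{Step 2.} Every $\dn$ begins a cup, and $\lambda$ and $\mu$ have the same core. In type AI they also have the same number of symbols $\dn$, so Step~1 gives $\lambda=\mu$, a contradiction.

In the other types, Step~1 shows that $\mu$ arises from $\lambda$ by moving $d$ to $-d$ for all $d$ in a non-empty set $D$ of positive positions carrying $\dn$. In particular, $\mu\subseteq\lambda$. Let $b=\max D$. Type DIII is excluded by Proposition~\ref{pro:origin}.

For types AIII and BDI, expand \eqref{eq:steps} in decreasing powers of $\xi$. We find that $N(w)$ counts the $d\in D$ with $d>w$ in type AIII, and those with $d-w$ positive and odd in type BDI. By Proposition~\ref{pro:wall}, there are none. In type AIII, it follows that $b<w$, which is an obstruction.

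\emph{Step 3: type BDI.} Let $b=x_i(\lambda)$. The largest particles of $\lambda$ and $\mu$ below $b$ are $x_{i+1}(\lambda)$ and $x_i(\mu)$. They differ, by \eqref{eq:nopass}.

Suppose that $x_{i+1}(\lambda)\notin D$. Then it is a particle of $\mu$, so $x_i(\mu)$ is larger and belongs to $-D$. Hence $D=\{b\}$, there is no particle of $\lambda$ in $[-b,b)$, and $2b=\lambda_i-\mu_i$ is even. By Step~2, $[-b,b]$ is an obstruction of kind (i).

So $a=x_{i+1}(\lambda)$ lies in $D$. Let $-b=x_j(\mu)$. If $x_{j-1}(\mu)$ were smaller than $-a$, it would equal $x_j(\lambda)$, contrary to \eqref{eq:nopass}. Thus $x_{j-1}(\mu)=-a$, and $\lambda$ reads $\dn\ci^k\dn$ on $[a,b]$.

The rows $i,\dots,j$ of $\lambda$ and $\mu$ all have the same parity. Otherwise we would be in the odd family with $-b<\omega<b$, and $\mu$ would have fewer than $q$ particles above $\omega$. Therefore $k=\lambda_i-\lambda_{i+1}$ is even, and so is the number $\lambda_{i+1}-\mu_{j-1}-2$ of holes of $\lambda$ in $(-a,a)$. By Step~2, neither $a-w$ nor $b-w$ is positive and odd. As $b-a$ is odd, this means that $a<w$ and $w\notin\{a+2,a+4,\dots,b-1\}$. So $[a,b]$ is an obstruction of kind (ii), the final contradiction.
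\end{proof}

\subsection{Singular vectors}

In this subsection we work in type AI, or in the stable range with cups at positive positions.

\begin{prop}\label{pro:sing}
Let $M$ be a highest weight module with label $\lambda$. Suppose that some composition factor $L(\mu)$ has a cup $[a,b]$ on which $\mu$ and $\lambda$ differ, and choose $\mu$ and the cup with minimal area $\ell$. Then $\lambda$ has $\up$ at $a$ and $\dn$ at $b$, and agrees with $\mu$ in between. Moreover, $M$ has a singular vector whose label $\lambda^\flat$ is obtained from $\lambda$ by exchanging the symbols at $a$ and $b$.
\end{prop}

\begin{proof}
All composition factors have the same core. By minimality, $\lambda$ and $\mu$ agree on the cups inside $[a,b]$, and hence on $(a,b)$. We use induction on $\ell$.

Let $\ell=1$, so that $b=a+1$. Since $F_aL(\mu)\ne0$, we have $F_aM\ne0$, and so $\lambda$ reads $\up\dn$ on $[a,b]$. The counit $E_aF_aM\to M$ is non-zero. It is not surjective, because $F_aL(\lambda)=0$. It therefore kills the submodule with label $\lambda$ given by Lemma~\ref{lmm:trans}(1). Hence its image is a highest weight module with label $\lambda^\flat$.

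Let $\ell>1$, and let $c$ be the position of the last $\dn$ of $\mu$ in $[a,b]$. If $c+1$ carries a core symbol, let $T\in\{F_c,E_c\}$ be the functor exchanging the two symbols. Otherwise $[c,c+1]$ is a cup inside $(a,b)$, and we let $T=F_c$. In both cases $TM$ is a highest weight module with label $T\lambda$. Its composition factors are the non-zero translates of those of $M$.

A cup of a translate $T\kappa$ on which it differs from $T\lambda$ comes from a cup of $\kappa$ on which it differs from $\lambda$, of area larger by at most one. The area of the chosen cup drops by exactly one, so it stays minimal. By induction, $\lambda$ has the stated form, and $TM$ contains a highest weight submodule $N$ with label $T\lambda^\flat$. Adjunction gives a non-zero map $T^*N\to M$.

In the first case, $T^*N$ is a highest weight module with label $\lambda^\flat$, and we are done. In the second case, it is an extension of such a module by one with label $\kappa$, where $\kappa$ is $\lambda^\flat$ with $\up\dn$ in place of $\dn\up$ at $c,c+1$. The position $c$ ends a cup of $\kappa$ within $[a,b]$, of area less than $\ell$, and $\kappa$ differs from $\lambda$ at $c$. By minimality, $L(\kappa)$ does not occur in $M$. So the map factors through the quotient with label $\lambda^\flat$.
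\end{proof}

\subsection{The position $w$}

In type AIII or BDI, let $\mu\subseteq\lambda$ be eligible and of the same family. Move each $x_i(\lambda)$ down to $x_i(\mu)$ in steps of length $\alpha$. Let $N(z)$ be the number of steps with midpoint $z$, so that
\begin{equation}\label{eq:steps}
\sum_zN(z)\xi^z=\frac{\sum_i(\xi^{x_i(\lambda)}-\xi^{x_i(\mu)})}{\xi^{\alpha/2}-\xi^{-\alpha/2}}.
\end{equation}

\begin{prop}\label{pro:wall}
In the stable range, if $V(\lambda)$ has a singular vector with label $\mu\subseteq\lambda$, then $N(w)=0$.
\end{prop}

\begin{proof}
The cores agree, so the numerator in \eqref{eq:steps} is odd under $\xi\mapsto\xi^{-1}$. Hence $N(z)=N(-z)$, and it suffices to show that $N(\omega)=0$. In the odd family this is clear, as both partitions have exactly $q$ particles above $\omega$.

In the other cases, a step with midpoint $\omega$ means that $\lambda/\mu$ contains a box $(q+1-\alpha j,\alpha(s+1-j))$ with $j\ge1$. Split $U=U_1\oplus U_2$ into sums of projections of $\ma$-eigenspaces, with $\dim U_2=\alpha j|\alpha j$. Then
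\[
\Sch_\lambda U_1=0,\qquad\Sch_\mu U_1\ne0.
\]
Choose an odd $e\in\kk$ with $e^2=0$ which is exact on $U_2$ and zero on $U_1\oplus U'$.

The singular vector generates a reduced module, which is therefore a copy of $V(\mu)$. Let $V_1^+\subseteq V^+$ be the preimage of $U_1$; it lies in $U_1\oplus U'$. By its construction, $\varphi_\mu$ is non-zero on $\Sch_\mu V_1^+$ in type BDI, and on the analogous subspace $\Sch_\mu V_1^+\otimes\Sch_\mu V_1^{*+}$ in type AIII. So there is $v\in V(\lambda)$ with $ev=0$ and $\varphi_\lambda(v)\ne0$.

Let $V_2$ be the sum of $U_2$ and a purely even subspace of $U'$ of large even dimension, non-degenerate in type BDI. Then $e$ lies in $\g_2=\gl(V_2)$ or $\osp(V_2)$. By Corollary~\ref{crl:ss}, $H(\lambda)$ is semisimple over $\g_2$. So $v$ lifts to $\tilde v\in H(\lambda)$ with $e\tilde v=0$.

The covector $\varphi_\lambda$ factors through $\Sch_\lambda U$, or through $\Sch_\lambda U\otimes\Sch_\lambda U^*$. The homology of $e$ on this space is zero, because $\Sch_\lambda U_1=0$. So the projection of $\tilde v$ lies in the image of $e$, and $\varphi_\lambda(v)=0$. This is a contradiction.
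\end{proof}

\subsection{The origin}

\begin{prop}\label{pro:origin}
In type DIII and the stable range, let $\lambda$ and $\mu$ be eligible, and let $L(\mu)$ occur in $V(\lambda)$. If $\lambda$ and $\mu$ agree on every cup of $\mu$ at positive positions, then $\lambda=\mu$.
\end{prop}

\begin{proof}
Here $t$ is even and positions are integers. We first describe the functors at the positions $0,1$. For $\cx\up$ and $\cx\dn$, the functor $F_0$ has a unique move, leading in both cases to $\ci\cx$. For $\ci\up$ and $\ci\dn$, the functor $E_0$ has a unique move, leading in both cases to $\cx\ci$. The translate of the simple module is non-zero for $\cx\up$ and $\ci\up$, where a box is added. It is also non-zero for $\cx\dn$. Indeed, in formula \eqref{eq:pp} the value $\frac12$ then occurs once among the $y$, and $-\frac12$ does not occur. So there is a pole at $\frac12$, which is thus an eigenvalue of $X$.

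Suppose that $\lambda\ne\mu$, and let $d>0$ be the last position where they differ. It lies in no cup of $\mu$ at positive positions, so $\mu$ has $\up$ there and $\lambda$ has $\dn$. Then $-d$ is a hole of $\lambda$ and $d$ is a hole of $\mu$. By eligibility, $\lambda$ has an even number of particles above $-d$ and an even number above $d$. Consequently it has an even number of holes in $(-d,d)$.

We now apply translation functors to $M=V(\lambda)$, renaming the results $M,\lambda,\mu$ each time. At each step, $\mu$ will have a unique move and $L(\mu)$ a non-zero translate. As $\lambda$ has the same core, it then has a unique move too. So $M$ remains a highest weight module with label $\lambda$ in which $L(\mu)$ occurs.

Every $\dn$ of $\mu$ in $(0,d)$ begins a cup ending before $d$. Shrink these cups and turn them into core symbols, innermost first, by Lemma~\ref{lmm:trans}(2). Next, move the first remaining $\up$ in $(0,d)$ to position $1$, and turn it into a core symbol by $F_0$ or $E_0$. Repeat this until $(0,d)$ contains only core symbols.

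All these moves take place within $(-d,d)$, so the number of holes of $\lambda$ there is still even. Holes at non-zero positions now come in pairs $\pm x$. Hence $0$ carries $\cx$. Finally, move the symbol at $d$ to position $1$. The two diagrams then differ only in that $\lambda$ reads $\cx\dn$ and $\mu$ reads $\cx\up$ at $0,1$. Thus the highest weight module $F_0M$ contains its simple quotient twice as a composition factor, which is impossible.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two conjectures in type AIII}\label{sec:app}

\begin{coro}
In type AIII, if $|\sdim U'-\sdim U|\le1$, then $L(\lambda)$ is spherical for every partition $\lambda$ with $\lambda_{q+1}\le s$.
\end{coro}

\begin{proof}
Positions lie in $w+\frac12+\mathbb Z$, and $w\le\frac12$. So there is no position in $(0,w)$.
\end{proof}

For $p=q$ and $r=s$, the modules of \cite{Zhu} are the simple modules with top component $\Sch_\lambda U'\otimes\Sch_\lambda U^*$ for the grading defined by $\sigma$. The pair $(U',U^*)$ is conjugate to $(V^+,V^{*+})$, so these are the $L(\lambda)$. This proves Corollary~B.

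Sherman calls a weight \emph{fully reflectable} if $V(\lambda)$ is a module of the same kind for every base of the restricted root system. For a non-isotropic root $\beta$ with coroot $h_\beta$, put $m(\beta)=-\frac12\sdim\g^\beta-\sdim\g^{2\beta}$. Conjecture~1.2 in the arXiv version of \cite{She} concerns fully reflectable weights. It states that $V(\lambda)$ is simple if and only if, for every base and every non-isotropic simple root $\beta$ with $m(\beta)\in\mathbb Z_{\ge0}$, the highest weight $\Lambda$ for that base satisfies
\[
\tfrac12\Lambda(h_\beta)\notin\{m(\beta)+1,\dots,2m(\beta)\}.
\]
This condition tests simple roots only, whereas any particle may cause an obstruction.

\begin{prop}\label{pro:counter}
The conjecture fails for $(\gl(5|5),\gl(2|0)\times\gl(3|5))$ and $\lambda=(1)$.
\end{prop}

\begin{proof}
The positive restricted roots are $e_1\pm e_2$, $e_i$ and $2e_i$, with root spaces of dimensions $2|0$, $2|10$ and $1|0$. All are restricted roots of $\g_{\bar0}$. So all bases are conjugate, and $\lambda$ is fully reflectable. The highest weight is $\Lambda=2e_1$. For the simple roots we have $m(e_1-e_2)=-1$, $m(e_2)=3$ and $\Lambda(h_{e_2})=0$. The conjecture thus predicts that $V(\lambda)$ is simple.

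However, $t=0$, $w=2$, and there is a $\dn$ at $\frac12$, so $L(\lambda)$ is not spherical. Explicitly, $V(\lambda)=\mathfrak{sl}(5|5)$, and its covector $Y\mapsto\str(\pi Y)$ takes the value $2$ on the identity matrix, which spans a submodule.
\end{proof}

\appendix
\section{Classical formulae}

\subsection{Zonal polynomials}\label{app:zonal}

Let $Z_\kappa$ be the Jack symmetric function with parameter $\alpha$. For an even operator $y$ on $U$, define $Z_\kappa(y)$ by substituting $\str y^k$ for the $k$th power sum.

(a) Let $y$ have even eigenvalues $\xi_1,\dots,\xi_q$ and odd eigenvalues $\eta_1,\dots,\eta_s$, each of the latter repeated $\alpha$ times. Then $Z_\kappa(y)$ contains exactly the monomials which occur in the character of $\Sch_\kappa\C^{q|s}$. This follows from the duality $\alpha\leftrightarrow1/\alpha$ and the positivity of the coefficients in the tableau formula for Jack functions \cite[VI.10]{Mac}; see also \cite{SV05}. In particular, for any ordering of the variables, distinct $\kappa$ with $\kappa_{q+1}\le s$ have distinct leading monomials.

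(b) Pair polynomials on $\pp$ by $\langle P,Q\rangle=(P(\partial)Q)(0)$, using the invariant form. The polynomials $Z_\kappa(Y^2|_U)$ are pairwise orthogonal, and
\[
\langle Z_\kappa,Z_\kappa\rangle=n_\kappa\prod_{(i,j)\in\kappa}(\sdim U+c_{ij})(\sdim U'+c_{ij}),\qquad c_{ij}=\alpha(j-1)-(i-1).
\]
Here $n_\kappa\neq0$ is independent of $U$ and $U'$. For purely even spaces, this restates the integral formulae for real and complex zonal polynomials in \cite{Jam}. The pairing of two products of supertraces is a sum over contractions, in which each closed loop contributes $\sdim U$ or $\sdim U'$. So both sides are universal polynomials in these two numbers, and the formula holds for superspaces. The factor belonging to $(i,j)$ equals $z(i,j)^2-w^2$.

\subsection{The Perelomov--Popov formula}

Let $\g=\osp(V)$, and let $\str_V$ be the partial supertrace on $V\otimes L(\lambda)$. Then
\begin{equation}\label{eq:pp}
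u\,\str_V(u-X)^{-1}+u-\tfrac12=\bigl(u+\tfrac12\bigr)\prod_y\frac{u+y}{u-y}.
\end{equation}
Here $y$ runs over the numbers $c+\frac{t-1}2$ for the contents $c$ of the addable boxes of $\lambda$, and $-c-\frac{t-1}2$ for those of the removable boxes. For orthogonal groups of large rank, see \cite[\S3]{Naz}. In general, $\str_VX^k$ acts on $V^{\otimes|\lambda|}$ by a combination of Brauer diagrams with coefficients polynomial in $t$. On $\Sch_\lambda W$, the diagrams containing a contraction vanish. So the eigenvalue is a universal polynomial in $t$, and \eqref{eq:pp} holds for all $V$.

\begin{thebibliography}{GHSS}

\bibitem[AS]{AS} A.~Alldridge and S.~Schmittner, \emph{Spherical representations of Lie supergroups}, J. Funct. Anal. \textbf{268} (2015); arXiv:1303.6815.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. \textbf{14} (2012).

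\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[Cou]{Cou} K.~Coulembier, \emph{The orthosymplectic superalgebra in harmonic analysis}, J. Lie Theory \textbf{23} (2013).

\bibitem[CD]{CD} A.~Cox and M.~De Visscher, \emph{Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra}, J. Algebra \textbf{340} (2011).

\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, \emph{On the category of finite-dimensional representations of $\mathrm{OSp}(r|2n)$: Part I}, in: Representation theory: current trends and perspectives, Eur. Math. Soc., 2017.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich and V.~Serganova, \emph{Deligne categories and the limit of categories $\mathrm{Rep}(GL(m|n))$}, Int. Math. Res. Not. (2020).

\bibitem[EFM]{EFM} P.~Etingof, R.~Freund and X.~Ma, \emph{A Lie-theoretic construction of some representations of the degenerate affine and double affine Hecke algebras of type $BC_n$}, Represent. Theory \textbf{13} (2009).

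\bibitem[GH]{GH} M.~Gorelik and T.~Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, Adv. Math. \textbf{394} (2022), 108012.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova and A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. \textbf{102} (2022); arXiv:2203.00529.

\bibitem[HW]{HW} T.~Heidersdorf and R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. \textbf{270} (2021); arXiv:1406.0321.

\bibitem[Hel]{Hel} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Jam]{Jam} A.~T.~James, \emph{Distributions of matrix variates and latent roots derived from normal samples}, Ann. Math. Statist. \textbf{35} (1964).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

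\bibitem[Naz]{Naz} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996).

\bibitem[SZ]{SZ} S.~Sahi and S.~Zhu, \emph{Eigenvalues of supersymmetric Shimura operators and interpolation polynomials}, arXiv:2312.08661.

\bibitem[SV05]{SV05} A.~N.~Sergeev and A.~P.~Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. \textbf{192} (2005).

\bibitem[SV17]{SV17} A.~N.~Sergeev and A.~P.~Veselov, \emph{Symmetric Lie superalgebras and deformed quantum Calogero--Moser problems}, Adv. Math. \textbf{304} (2017); arXiv:1412.8768.

\bibitem[She]{She} A.~Sherman, \emph{On the Cartan--Helgason theorem for supersymmetric pairs}, Int. Math. Res. Not. (2025), no.~13; arXiv:2403.19145.

\bibitem[SHK]{SHK} Y.~Su, J.~W.~B.~Hughes and R.~C.~King, \emph{Primitive vectors of Kac-modules of the Lie superalgebras $sl(m/n)$}, J. Math. Phys. \textbf{41} (2000).

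\bibitem[Zhu]{Zhu} S.~Zhu, \emph{Shimura operators for certain Hermitian symmetric superpairs}, arXiv:2212.09249.

\end{thebibliography}

\end{document}
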